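\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\MA{\mathrm{MA}}
\newcommand\CH{\mathrm{CH}}
\newcommand\OCA{\mathrm{OCA}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\cat{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Locally Connected HL Compacta from $\mho$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The club guessing principle $\mho$ yields a non-metrizable locally connected
hereditarily Lindel\"of continuum. Such a space is therefore consistent with
$\MA$ and an arbitrarily large continuum, with $\MA+\OCA$, and with the
forcing axiom for $\omega$--proper posets.
\end{abstract}

\section{Introduction}
\label{sec-intro}
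By a space we mean a Hausdorff space; HL and HS stand for hereditarily
Lindel\"of and hereditarily separable.
M. E. Rudin asked whether, under $\MA+\neg\CH$, all locally connected HL
compacta are metrizable (see \cite{Ny,Gr,GM}); Filippov \cite{Fil} had
obtained a counterexample from CH. Kunen \cite{Ku} answered her question by
building a model of $\MA+2^{\aleph_0}=\aleph_2$ in which Filippov's
construction still works. His iteration is designed to preserve a failure of
the Semi Open Coloring Axiom (SOCA) of \cite{ARS}, and he showed that SOCA
rules out Filippov's space and others like it.
It remained possible that $\MA$ together with SOCA, or with Todor\v cevi\'c's
stronger Open Coloring Axiom (OCA) \cite{To89}, rules out all examples.
We show that it does not, and that no special iteration is needed.
Our hypothesis is Moore's principle \cite{Mo08}:
\begin{itemize}
\item[$\mho$:] There are continuous maps $f_\delta:\delta\to\omega$, for
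$\delta<\omega_1$, such that every club $E\subseteq\omega_1$ contains a
$\delta$ with $f_\delta(E\cap\delta)=\omega$.
\end{itemize}

\begin{theorem}
\label{thm-main}
Assume $\mho$. Then there is a non-metrizable locally connected continuum $Y$
which is HS and HL. In fact, every continuous map from $Y$ into a metric
space has a non-metrizable fiber.
\end{theorem}

\begin{corollary}
\label{cor-main}
Such a $Y$ exists in every ccc extension which adds a Cohen real.
Its existence is consistent with each of the following:
\begin{itemize}
\item[1.] $\MA+2^{\aleph_0}=\kappa$, for any prescribed regular
$\kappa\ge\aleph_2$.
\item[2.] $\MA+\OCA+2^{\aleph_0}=\aleph_2$.
\item[3.] The forcing axiom for $\omega$--proper posets
\textup(assuming the consistency of a supercompact cardinal\textup).
\end{itemize}
\end{corollary}

By the last sentence of the theorem, these axioms also fail to give a positive
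answer to Fremlin's question (see \cite{Gr,GM}) of whether every HL compactum
can have an at most two-to-one map onto a metric space.
We have not been able to eliminate $\mho$. It remains open whether there is
an example in ZFC, or whether PFA refutes all examples; see
Section \ref{sec-axioms}.

The core of $Y$ is an Aronszajn compactum in the sense of Hart and
Kunen \cite{HK}: it is built by repeatedly blowing up points to intervals,
and the points blown up form an Aronszajn tree. Hart and Kunen constructed HS
and HL spaces of this kind, including locally connected ones, using
$\diamondsuit$ to anticipate the closed sets. We use a coloring of the tree
instead. Points which leave a branch at nodes of color $k$ are made to
converge to the $k$th term of a dense sequence in the fiber over that branch.
If every uncountable subtree splits in every color, then a closed set which
meets uncountably many fibers must contain one of them.

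This is carried out in Section \ref{sec-trees}. In Section \ref{sec-lc} we
make the space locally connected by attaching a second countable set.
Both of these sections are in ZFC.
In Section \ref{sec-mho} we get the coloring from $\mho$.
That step follows the lead of Moore \cite{Mo08}, who used $\mho$ to construct
an Aronszajn line with no Countryman suborder.

\section{Polychromatic Trees}
\label{sec-trees}
A \emph{tree} is a subset of $\omega^{<\omega_1}$ which is closed under
restrictions, and a \emph{subtree} is a subset which is itself a tree.
We write $\hgt(t)$ for the domain of $t$, $T_\alpha$ for level $\alpha$
of $T$, and $T_{<\alpha}$ for $\bigcup_{\xi<\alpha}T_\xi$.
An \emph{$\omega_1$--tree} is an uncountable tree with countable levels.
Recall that if $M\prec H(\omega_2)$ is countable, $\delta=M\cap\omega_1$,
and $S\in M$ is a tree with countable levels, then $S_{<\delta}\subseteq M$,
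and $S$ is uncountable iff $S_\delta\ne\emptyset$.

\begin{definition}
If $S\subseteq 2^{<\omega_1}$, then $s$ \emph{splits in} $S$ iff
$s\cat0,s\cat1\in S$. A \emph{polychromatic tree} is an $\omega_1$--tree
$T\subseteq2^{<\omega_1}$ with a map $c:T\to\omega$ such that for each
uncountable subtree $S$ and each $k\in\omega$, some $s$ with $c(s)=k$ splits
in $S$.
\end{definition}

\begin{lemma}
\label{lemma-branch}
Let $S$ be an uncountable subtree of a polychromatic tree $(T,c)$.
Then there is a $t\in S$ of limit height $\delta$ such that for each $k$,
there are cofinally many $\xi<\delta$ for which $t\res\xi$ has color $k$ and
splits in $S$.
\end{lemma}
\begin{proof}
Fix a countable $M\prec H(\omega_2)$ containing $S$ and $c$, let
$\delta=M\cap\omega_1$, and take any $t\in S_\delta$.
Suppose that for some $k$ there is no such $\xi$ in $[\eta,\delta)$,
where $\eta<\delta$. Let $S'$ be the set of $s\in S$ which are comparable with
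$t\res\eta$ and have no proper initial segment of height $\ge\eta$ which has
color $k$ and splits in $S$. Then $S'\in M$ is a subtree containing $t$, so it
is uncountable, and some $s$ of color $k$ splits in $S'$.
Both $s\cat0$ and $s\cat1$ are comparable with $t\res\eta$, so
$\hgt(s)\ge\eta$. This contradicts $s\cat0\in S'$.
\end{proof}

Let $I=[0,1]$. The next definition isolates what will be needed in
Section \ref{sec-lc}.

\begin{definition}
\label{def-int}
$X\subseteq I^{\omega_1}$ is \emph{interval generated} iff there are closed
$R_\alpha\subseteq I^\alpha\times I$, for $\alpha<\omega_1$, such that
$R_\alpha(y)=\{v:(y,v)\in R_\alpha\}$ is a non-empty interval for each
$y\in I^\alpha$, and
$X=\{x:\forall\alpha\,[x(\alpha)\in R_\alpha(x\res\alpha)]\}$.
\end{definition}

\begin{theorem}
\label{thm-space}
If there is a polychromatic tree, then there is an interval generated
compactum $X$ which is HS and HL, and such that every continuous map from $X$
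into a metric space has a non-metrizable fiber.
\end{theorem}
\begin{proof}
Let $(T,c)$ be polychromatic. Let $Q_\alpha=I^{T_{<\alpha}}$; this is compact
metric for $\alpha<\omega_1$. Write $x|\alpha$ for the restriction of $x$ to
$T_{<\alpha}$. Fix distinct $q_k\in(0,1)$, for $k\in\omega$, which are dense
in $I$.

\medskip
\emph{The setup.}
By recursion on $\alpha$ we shall choose, for each $t\in T_\alpha$, a point
$p_t\in Q_\alpha$ and a continuous $h_t:Q_\alpha\setminus\{p_t\}\to I$.
For $\alpha\le\omega_1$, let $X_\alpha$ be the set of $x\in Q_\alpha$ such that
\[
x(s)=h_s(x|\xi)\quad\text{whenever $\xi<\alpha$, $s\in T_\xi$, and
$x|\xi\ne p_s$.}
\]
Each $X_\alpha$ is closed, and projects onto the earlier ones.
For $t\in T_\alpha$, let $p_t$ be the unique point of $X_\alpha$ such that
\[
p_t|\xi=p_{t\res\xi}\quad\text{and}\quad p_t(t\res\xi)=t(\xi)
\qquad\text{for all }\xi<\alpha.
\]
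This makes sense by induction, since distinct nodes on one level get distinct
points. The $p_t$ are called \emph{special}.
Restrictions of special points are special, so a non-special point of
$X_\alpha$ has exactly one extension to each later $X_\beta$.
An extension of $p_t$ to $X_{\alpha+1}$ is determined by its value at $t$,
which is arbitrary. Let $z_{t,k}$ be the extension with value $q_k$.
It is not special, and we use the same name for its extension to any later
$X_\beta$. For $\beta>\alpha$, let $Z_t^\beta=\{x\in X_\beta:x|\alpha=p_t\}$.

If $t\in T_\alpha$ and $x\in X_\alpha\setminus\{p_t\}$, then there is a least
$\xi=\ell_t(x)<\alpha$ with $x(t\res\xi)\ne t(\xi)$, and
$x|\xi=p_{t\res\xi}$ for this $\xi$. Put $x$ in $\Gamma_k(t)$ iff
\[
x(t\res\xi)=q_k,\qquad\text{or}\qquad
x(t\res\xi)=1-t(\xi)\ \text{ and }\ c(t\res\xi)=k.
\]
For fixed $t$, the sets $\Gamma_k(t)$ are pairwise disjoint.
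We shall arrange:
\begin{itemize}
\item[$(A_t)$] For each $k$, there is a neighborhood $N$ of $p_t$ such that
$h_t=q_k$ on $N\cap\Gamma_k(t)$.
\item[$(B_\alpha)$] For each $s\in T_{<\alpha}$, $\{z_{s,k}:k\in\omega\}$ is
dense in $Z_s^\alpha$.
\end{itemize}

\emph{The recursion.}
For limit $\alpha\le\omega_1$, $(B_\alpha)$ follows from the earlier
$(B_\xi)$. So, assume $(B_\alpha)$ and $(A_s)$ for all $s\in T_{<\alpha}$, and
fix $t\in T_\alpha$. If $\alpha=0$ then $h_t$ is the empty function,
so assume that $\alpha>0$.

First, \emph{$\Gamma_k(t)$ is closed in $Q_\alpha\setminus\{p_t\}$}.
Say $x_n\in\Gamma_k(t)$ and $x_n\to x\ne p_t$. Let $\gamma=\ell_t(x)$ and
$r=t\res\gamma$. Since $x(r)\ne t(\gamma)$, we have $\ell_t(x_n)\le\gamma$ for
large $n$. If equality holds infinitely often, then $x\in\Gamma_k(t)$ directly
from the definition. Otherwise, $x_n|\gamma\in\Gamma_k(r)$ for large $n$, and
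$x_n|\gamma\to p_r$. Then $(A_r)$ gives $x_n(r)=q_k$ for large $n$, so
$x(r)=q_k$, and again $x\in\Gamma_k(t)$.

List the pairs $(t\res\xi,m)$, for $\xi<\alpha$ and $m\in\omega$, as
$(s_j,m_j)$ for $j\in\omega$, with each pair occurring infinitely often.
By $(B_\alpha)$, $p_t$ is in the closure of $\{z_{s_j,k}:k\in\omega\}$, and it
is not in this set. So we may choose $k_0<k_1<\cdots$ such that the points
$d_j=z_{s_j,k_j}$ converge to $p_t$ in $X_\alpha$.
Since $d_j\in\Gamma_{k_j}(t)$, each $\Gamma_k(t)$ contains at most one $d_j$.
Choose closed neighborhoods $N_k$ of $p_t$, with diameters tending to $0$, so
that $N_k\cap\Gamma_k(t)$ contains no $d_j$.
The sets $N_k\cap\Gamma_k(t)$ and the singletons $\{d_j\}$ form a disjoint,
locally finite family of closed subsets of $Q_\alpha\setminus\{p_t\}$.
By the Tietze Theorem, there is a continuous $h_t$ with value $q_k$ on
$N_k\cap\Gamma_k(t)$ and value $q_{m_j}$ at $d_j$. Then $(A_t)$ holds.

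Having done this for all $t\in T_\alpha$, we check $(B_{\alpha+1})$.
It is clear for $s\in T_\alpha$. For $s\in T_{<\alpha}$, let $D$ be the closure
of $\{z_{s,k}:k\in\omega\}$ in $X_{\alpha+1}$. By $(B_\alpha)$, $D$ projects
onto $Z_s^\alpha$, so it contains each point of $Z_s^{\alpha+1}$ which lies
over a non-special point. The other points of $Z_s^{\alpha+1}$ lie over some
$p_t$ with $s\subset t\in T_\alpha$. For such a $t$ and any $m$, the $d_j$ with
$(s_j,m_j)=(s,m)$ converge to $z_{t,m}$ in $X_{\alpha+1}$.
So $D$ contains the whole interval over $p_t$.

\medskip
\emph{The space.}
Let $X=X_{\omega_1}$ and $Z_t=Z_t^{\omega_1}$, and let
$\pi_\alpha:X\to X_\alpha$ be the projection.
If we list $T$ in type $\omega_1$ in order of non-decreasing height, then $X$
is interval generated, with each section being either a point or $I$.

Fix a closed $F\subseteq X$, and let
\[
S=\{t\in T: Z_t\cap F\ne\emptyset\ \ \&\ \ Z_t\not\subseteq F\}.
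\]
This is a subtree, and we claim that it is countable. If not, fix $t\in S$ and
$\delta$ as in Lemma \ref{lemma-branch}. Given $k$, choose
$\xi_n\nearrow\delta$ so that $t\res\xi_n$ has color $k$ and splits in $S$.
Then $u_n=(t\res\xi_n)\cat(1-t(\xi_n))$ is in $S$, so there is an
$x_n\in F\cap Z_{u_n}$. Now $x_n|\delta\in\Gamma_k(t)$ and
$x_n|\delta\to p_t$, so $x_n(t)=q_k$ for large $n$ by $(A_t)$.
Hence every cluster point of the $x_n$ equals $z_{t,k}$, so $z_{t,k}\in F$.
As $k$ was arbitrary, $(B_{\omega_1})$ yields $Z_t\subseteq F$, contradicting
$t\in S$.

So, fix $\delta<\omega_1$ with $S_\delta=\emptyset$.
The only non-trivial fibers of $\pi_\delta$ are the $Z_t$ for $t\in T_\delta$,
and each of these is contained in $F$ or disjoint from $F$.
Thus $F=\pi_\delta^{-1}(\pi_\delta(F))$ is a $G_\delta$.
Also, $F$ is separable: it is the union of countably many of the separable
sets $Z_t$ and a set on which $\pi_\delta$ is a homeomorphism.
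Since all closed sets are $G_\delta$, $X$ is HL and first countable.
Since it is first countable and all closed sets are separable, it is HS.

Finally, a continuous map $g$ from $X$ into a metric space depends on
countably many coordinates, so it factors through some $\pi_\delta$ with
$\delta<\omega_1$. Choose $t\in T_\delta$ with extensions at all higher levels.
Then $g$ is constant on $Z_t$. No $\pi_\beta$ with $\beta<\omega_1$ is
one-to-one on $Z_t$, so $Z_t$ is not metrizable.
\end{proof}

\section{Obtaining Local Connectedness}
\label{sec-lc}
We had little control over the maps $h_t$, so $X$ need not be locally
connected. We repair this from outside.

\begin{theorem}
\label{thm-lc}
Every interval generated $X\subseteq I^{\omega_1}$ is a closed subspace of a
locally connected continuum $Y$ such that $Y\setminus X$ is second countable.
\end{theorem}

We use the function $\rho$ of Todor\v cevi\'c \cite{To87}.
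It assigns a natural number $\rho(\gamma,\alpha)$ to each pair
$\gamma\le\alpha<\omega_1$, with $\rho(\alpha,\alpha)=0$, in such a way that the
sets $F_n(\alpha)=\{\gamma\le\alpha:\rho(\gamma,\alpha)\le n\}$ are finite and
\[
\gamma\in F_n(\beta)\ \to\ F_n(\gamma)=F_n(\beta)\cap(\gamma+1).
\]
In particular, $\gamma\mapsto|F_n(\gamma)|$ is one-to-one on each $F_n(\beta)$.
As in the Hewitt--Marczewski--Pondiczery Theorem, this lets countably many
parameters control any finite set of coordinates.

\begin{proof}
Fix $R_\alpha$ as in Definition \ref{def-int}.
We first approximate $X$ from outside.
For $\tau\in[0,\infty)$ and $y,y'\in I^\alpha$, let
\begin{align*}
d_{\alpha,\tau}(y,y')&=\sum_{\gamma<\alpha}
 \max(0,\tau-\rho(\gamma,\alpha))\cdot|y(\gamma)-y'(\gamma)|,\\
a_\alpha(\tau,y)&=\min\{v+d_{\alpha,\tau}(y,y'):(y',v)\in R_\alpha\},\\
b_\alpha(\tau,y)&=\max\{v-d_{\alpha,\tau}(y,y'):(y',v)\in R_\alpha\}.
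\end{align*}
Then $a_\alpha$ and $b_\alpha$ are continuous, and depend only on $\tau$ and
the values of $y$ on $F_{\lfloor\tau\rfloor}(\alpha)\cap\alpha$.
Taking $y'=y$, we see that the interval
$J_\alpha(\tau,y)=[a_\alpha(\tau,y),b_\alpha(\tau,y)]\subseteq I$ contains
$R_\alpha(y)$. It shrinks as $\tau$ increases.

Furthermore, $\bigcap_\tau J_\alpha(\tau,y)=R_\alpha(y)$.
For, if $v$ is in the intersection, choose $(y_n,v_n)\in R_\alpha$ with
$v_n+d_{\alpha,n}(y,y_n)\le v$. Then $y_n\to y$, so $R_\alpha(y)$ has an element
$\le v$. Likewise it has an element $\ge v$, and it is an interval.
Hence the closed sets
\[
K_\tau=\{y\in I^{\omega_1}:\forall\alpha\,
 [y(\alpha)\in J_\alpha(\tau,y\res\alpha)]\}
\]
decrease with $\tau$ and have intersection $X$.

Let $H=I^{\omega\times\omega}$ and $O=[0,\infty)\times H$.
For $(\tau,w)\in O$, with $n=\lfloor\tau\rfloor$ and $s=\tau-n$, let
\[
\zeta_\alpha(\tau,w)=(1-s)\,w(n,|F_n(\alpha)|)+s\,w(n+1,|F_{n+1}(\alpha)|).
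\]
Define $y=\Phi(\tau,w)\in I^{\omega_1}$ recursively, letting $y(\alpha)$ be the
point of $J_\alpha(\tau,y\res\alpha)$ nearest to $\zeta_\alpha(\tau,w)$.
Then $\Phi$ is continuous and $\Phi(\tau,w)\in K_\tau$.

For $\beta<\omega_1$ and $y\in I^{\omega_1}$, define $w_\beta(y)\in H$ by putting
$y(\gamma)$ in position $(n,|F_n(\gamma)|)$ whenever $n\in\omega$ and
$\gamma\in F_n(\beta)$, and $0$ in all other positions.
Then $w_\beta$ is affine, and $\zeta_\gamma(\tau,w_\beta(y))=y(\gamma)$ for
$\gamma\in F_{\lfloor\tau\rfloor}(\beta)$. We have:
\begin{itemize}
\item[1.] If $y\in K_\tau$, then $\Phi(\tau,w_\beta(y))$ agrees with $y$ on
$F_{\lfloor\tau\rfloor}(\beta)$.
\item[2.] If $y=\Phi(\tau,w)$ and $w'$ is on the segment from $w$ to
$w_\beta(y)$, then $\Phi(\tau,w')$ agrees with $y$ on
$F_{\lfloor\tau\rfloor}(\beta)$.
\end{itemize}
Both follow by induction on $\gamma\in F_{\lfloor\tau\rfloor}(\beta)$.
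Since $F_{\lfloor\tau\rfloor}(\gamma)\subseteq F_{\lfloor\tau\rfloor}(\beta)$,
the interval used at $\gamma$ is $J_\gamma(\tau,y\res\gamma)$.
In (1), this interval contains $y(\gamma)$. In (2), $\zeta_\gamma(\tau,w')$
lies between $\zeta_\gamma(\tau,w)$ and its nearest point $y(\gamma)$, and so
has the same nearest point.

Let $O\cup\{\infty\}$ be the one-point compactification of $O$, and let
\[
Y=\{(o,\Phi(o)):o\in O\}\cup(\{\infty\}\times X)
\ \subseteq\ (O\cup\{\infty\})\times I^{\omega_1}.
\]
$Y$ is closed because $\bigcap_\tau K_\tau=X$. Identify its two parts with $O$
and $X$. Then $O$ is open, second countable, connected, and locally connected.
Every finite subset of $\omega_1$ lies in some $F_n(\beta)$, so $O$ is dense by
(1). Thus $Y$ is a continuum, and it suffices to show that each $x\in X$ has
arbitrarily small connected neighborhoods.

Regard the points of $X$ as having $\tau=\infty$.
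There is a neighborhood base at $x$ consisting of the closed sets
\[
V=\{(o,y)\in Y:\tau\ge n\ \ \&\ \
 \forall\gamma\in F_n(\beta)\,[\,|y(\gamma)-x(\gamma)|\le\varepsilon\,]\}.
\]
Fix such a $V$. The restriction of $\Phi(n,w_\beta(y))$ to $F_n(\beta)$ is a
continuous function of $y\res F_n(\beta)$, and by (1) it equals
$x\res F_n(\beta)$ when $y=x$. So there is an $\varepsilon'\in(0,\varepsilon)$
such that $(n,w_\beta(y))\in V$ whenever $y$ is within $\varepsilon'$ of $x$ on
$F_n(\beta)$. Let $U$ be the open neighborhood of $x$ defined by
$\tau>n$ and $|y(\gamma)-x(\gamma)|<\varepsilon'$ for $\gamma\in F_n(\beta)$.

Given $(\tau,w)\in U\cap O$, let $y=\Phi(\tau,w)$, and follow the three line
segments
\[
(\tau,w)\ \longrightarrow\ (\tau,w_\beta(y))\ \longrightarrow\
(n,w_\beta(y))\ \longrightarrow\ (n,w_\beta(x))
\]
in $O$. The first stays in $V$ by (2). The second stays in $V$ by (1), since
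$y\in K_{\tau'}$ for all $\tau'\le\tau$. The third stays in $V$ by the choice
of $\varepsilon'$, since $w_\beta$ is affine.
So one component of $V$ contains $U\cap O$. This component is closed and $O$ is
dense, so it contains $U$, and is a connected neighborhood of $x$.
\end{proof}

\section{Use of $\mho$}
\label{sec-mho}
For incomparable nodes $s,t$, let $\Delta(s,t)$ be the first place where they
differ. For a tree $S\subseteq\omega^{<\omega_1}$, let
\[
m(S)=\{\min(s(\xi),t(\xi)):s,t\in S\text{ are incomparable and }
\xi=\Delta(s,t)\}.
\]
The following lemma uses the walks of \cite{To87}, modified by a
$\mho$--sequence in the spirit of \cite{Mo08}.
We need infinitely many colors, so we give a complete proof.

\begin{lemma}
\label{lemma-intervals}
Assume $\mho$. Then there is an $\omega_1$--tree $T\subseteq\omega^{<\omega_1}$
such that $m(S)$ contains arbitrarily long intervals for every uncountable
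subtree $S$.
\end{lemma}
\begin{proof}
Let the $f_\delta$ witness $\mho$. Let $C_{\beta+1}=\{\beta\}$.
For limit $\beta$, continuity implies that $f_\beta$ changes value only
finitely often below each $\alpha<\beta$. So there is a cofinal
$C_\beta\subseteq\beta$ of type $\omega$ containing every $\xi$ with
$f_\beta(\xi)\ne f_\beta(\xi+1)$. Then
$f_\beta(\xi)=f_\beta(\min(C_\beta\setminus\xi))$ for all $\xi<\beta$.
Let $\langle\sigma_i:i\in\omega\rangle$ list the finitely supported functions
from $\omega$ to $\omega$, each infinitely often.

For $\xi\le\beta<\omega_1$ and $k\in\omega$, define $\rho_1(\xi,\beta)$ and
$\varphi_\beta^k(\xi)$ by recursion on $\beta$. Both are $0$ when $\xi=\beta$.
When $\xi<\beta$, let $\beta'=\min(C_\beta\setminus\xi)$ and
$n=|C_\beta\cap\xi|$, and set
\[
\rho_1(\xi,\beta)=\max(n,\rho_1(\xi,\beta')),\qquad
\varphi_\beta^k(\xi)=\sigma_{f_\beta(\beta')}(k)
 +\varphi_{\beta'}^{\max(k,n)}(\xi).
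\]
Then:
\begin{itemize}
\item[1.] For all $\beta$ and $k$, only finitely many $\xi$ satisfy
$\rho_1(\xi,\beta)\le k$.
\item[2.] If $\delta\le\beta$ is a limit, then for all large enough
$\xi<\delta$,
\[
\varphi_\beta^k(\xi)=\varphi_\beta^k(\delta)
 +\varphi_\delta^{\max(k,\rho_1(\delta,\beta))}(\xi).
\]
\end{itemize}
Both are proved by induction on $\beta$. For (1), $\beta'$ must be one of the
first $k+1$ elements of $C_\beta$. For (2), if $\beta>\delta$ then
$C_\beta\cap\delta$ is finite, so all large $\xi<\delta$ have the same $\beta'$
and $n$ as $\delta$ does.

Let $T=\{\varphi_\beta^0\res\alpha:\alpha\le\beta<\omega_1\}$.
By (2), a node of limit height is determined by a proper initial segment and
two integers. So all levels are countable, by induction.

\medskip
\emph{Claim.} If $S\subseteq T$ is an uncountable subtree and $p\in\omega$, then
there are a countable $M\prec H(\omega_2)$ containing $S$, an
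$\eta<\gamma=M\cap\omega_1$, and $s_0,\dots,s_p\in S_\gamma$, such that
$s_j(\xi)=s_0(\xi)+j$ whenever $j\le p$ and $\eta\le\xi<\gamma$.

\medskip
To prove this, choose $\beta_\alpha\ge\alpha$ with
$\varphi^0_{\beta_\alpha}\res\alpha\in S$ for each $\alpha<\omega_1$, and let
$P_\delta=\{\rho_1(\delta,\beta_\alpha):\alpha>\delta\}$.
All but countably many $P_\delta$ are infinite. Otherwise, one $k$ would bound
$P_\delta$ for a countably infinite set of $\delta$, and any $\alpha$ above
these $\delta$ would contradict (1).
Let $E$ be a club of ordinals $\delta$ such that $P_\delta$ is infinite and
$\delta=M\cap\omega_1$ for some countable $M\prec H(\omega_2)$ containing $S$.
Fix $\delta\in E$ with $f_\delta(E\cap\delta)=\omega$.

Since $P_\delta$ is infinite, (2) provides distinct $k_0,\dots,k_p\in\omega$,
integers $a_0,\dots,a_p$, nodes $t_0,\dots,t_p\in S_\delta$, and a
$\lambda\in C_\delta$, such that
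\[
t_j(\xi)=a_j+\varphi_\delta^{k_j}(\xi)\qquad
\text{for $j\le p$ and $\lambda<\xi<\delta$.}
\]
Increasing $\lambda$, assume that $|C_\delta\cap\lambda|\ge\max_jk_j$.
Let $a=\max_ja_j$, and choose a finitely supported $\sigma$ with
$a_j+\sigma(k_j)=a+j$ for all $j\le p$.
Since $f_\delta$ takes only finitely many values on $\lambda+1$, there is a
$\gamma\in E$ with $\lambda<\gamma<\delta$ and
$\sigma_{f_\delta(\gamma)}=\sigma$.
Let $\delta'=\min(C_\delta\setminus\gamma)$, $n=|C_\delta\cap\gamma|$, and
$\eta=\max(C_\delta\cap\gamma)+1$. Then $\lambda<\eta<\gamma$,
$f_\delta(\delta')=f_\delta(\gamma)$, and $n\ge k_j$ for all $j$.
So, for $\eta\le\xi<\gamma$,
\[
t_j(\xi)=a_j+\sigma(k_j)+\varphi^n_{\delta'}(\xi)
 =a+j+\varphi^n_{\delta'}(\xi).
\]
The nodes $s_j=t_j\res\gamma$ now satisfy the Claim.

\medskip
Taking $p=1$, we see that no uncountable subtree of $T$ is a chain.
Now fix $S$ and $p$, and apply the Claim. For $t\in T$ and $j\le p$, let $t^j$
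be the function with the same domain as $t$ which agrees with $s_j$ below
$\eta$ and with $t+j$ from $\eta$ on. Let
\[
S'=\{t\in S:t\text{ is comparable with }s_0\res\eta\ \ \&\ \
\forall j\le p\,[t^j\in S]\}.
\]
This is a subtree, and it lies in $M$ because each $s_j\res\eta\in M$.
It contains $s_0$, so it is uncountable.
Thus, there are incomparable $t,u\in S'$, and necessarily
$\xi=\Delta(t,u)\ge\eta$. For each $j\le p$, the nodes $t^j,u^j\in S$ first
differ at $\xi$, so $\min(t(\xi),u(\xi))+j\in m(S)$.
\end{proof}

\begin{theorem}
\label{thm-tree}
$\mho$ implies that there is a polychromatic tree.
\end{theorem}
\begin{proof}
Let $T$ be as in Lemma \ref{lemma-intervals}. For $t\in T_\alpha$, define
$t^*\in2^{\omega\cdot\alpha}$ by: $t^*(\omega\cdot\xi+i)=1$ iff $t(\xi)=i$.
The initial segments of the $t^*$ form an $\omega_1$--tree $T^*$.
If $s\in T^*$ has height $\omega\cdot\xi+i$, let $c(s)$ be the largest $k$ such
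that $2^k$ divides $i+1$.

If $S^*\subseteq T^*$ is an uncountable subtree, then $S=\{t\in T:t^*\in S^*\}$
is an uncountable subtree of $T$. For incomparable $t,u\in S$ with
$\xi=\Delta(t,u)$, the longest common initial segment of $t^*$ and $u^*$ splits
in $S^*$ and has height $\omega\cdot\xi+\min(t(\xi),u(\xi))$.
Since $m(S)$ contains arbitrarily long intervals, these nodes take every color.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Obtain $X$ from Theorems \ref{thm-tree} and \ref{thm-space}, and then
$Y\supseteq X$ from Theorem \ref{thm-lc}.
Both $X$ and $Y\setminus X$ are HS and HL, so $Y$ is as well.
A continuous map from $Y$ into a metric space already has a non-metrizable
fiber on $X$.
\end{proof}

\section{Forcing Axioms}
\label{sec-axioms}
We include the proof of the following known fact.

\begin{lemma}
\label{lemma-cohen}
$\mho$ holds in every ccc extension $\mathbf V[G]$ which contains a Cohen real
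over $\mathbf V$.
\end{lemma}
\begin{proof}
Let $r\in\omega^\omega$ be the Cohen real. In $\mathbf V$, choose a cofinal
$C_\delta\subseteq\delta$ of type $\omega$ for each limit $\delta<\omega_1$.
Let $f_\delta(\xi)=r(|C_\delta\cap\xi|)$, which is continuous, and let
$f_\delta=0$ for non-limit $\delta$.
By the ccc, each club of $\mathbf V[G]$ contains a club $E\in\mathbf V$.
If $\delta$ is a limit point of $E$, then
$\{|C_\delta\cap\xi|:\xi\in E\cap\delta\}$ is an infinite set in $\mathbf V$, so
$r$ maps it onto $\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
The first sentence follows from Theorem \ref{thm-main} and
Lemma \ref{lemma-cohen}. Every finite support iteration of infinitely many
non-trivial ccc posets adds a Cohen real.
This covers the Solovay--Tennenbaum models for (1).
It also covers (2), since $\MA+\OCA+2^{\aleph_0}=\aleph_2$ can be forced over
$\mathbf L$ by such an iteration; see \cite{To89,Ve}.

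For (3), we quote the fact, used in \cite{Mo08}, that $\mho$ is consistent with
the forcing axiom for $\omega$--proper posets, relative to a supercompact
cardinal. The reason is that club guessing on $\omega_1$ implies $\mho$ and is
preserved by $\omega$--proper posets, while $\omega$--properness is preserved
by countable support iterations \cite{Sh}.
\end{proof}

Our method stops short of PFA. By Moore's work \cite{Mo06}, PFA implies that
whenever an Aronszajn tree is colored with two colors, there is an uncountable
antichain all of whose pairwise meets have the same color.
The subtree generated by this antichain splits in only that color, so there are
no polychromatic trees under PFA.
What Theorems \ref{thm-space} and \ref{thm-lc} show is that this is
unavoidable: any model in which all locally connected HL compacta are
metrizable must have no polychromatic trees, and hence must satisfy
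$\neg\mho$. We do not know whether there is such a model.

\end{document}
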